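\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb}
\usepackage[bookmarks=false]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{scholium}{Scholium}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbf R}
\newcommand{\SL}{\mathbf{SL}}
\def\lra{\longrightarrow}
\def\hb{{\rm H}_{\rm b}}
\def\lft{L^\infty}
\def\bsl{\backslash}
\def\vn{\varnothing}
\def\hm{$(\mathrm{M})$}

\begin{document}
\title[Vanishing by subdivision]{Vanishing up to the rank by barycentric subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monod proved that the bounded cohomology of $\SL_d$ over a local field, and of its lattices, vanishes in degrees less than $d$ for unitary or superreflexive coefficients without invariant vectors. We give a direct proof. The primitive of a cocycle comes from one barycentric subdivision, whose barycentres are obtained by exchanging columns of matrices. The invariance of the real bounded cohomology of lattices in these degrees follows as well.
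\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is a local field (Archimedean or not, of arbitrary characteristic), $d\geq 2$ and $G=\SL_d(k)$. We write $\hb^\bullet$ for continuous bounded cohomology.

\bigskip

With non-trivial unitary coefficients, the ordinary cohomology of a simple group is subject to classical vanishing theorems below the rank, see~\cite{Borel-Wallach}. In bounded cohomology, degree two was treated by Burger--Monod~\cite{Burger-Monod}. Monod~\cite{MonodMRL} then reached all degrees up to the rank $d-1$ for the group $G$, and the purpose of this note is to give an elementary proof of his three theorems. They are stated in~\cite{MonodMRL} for Hilbert and superreflexive spaces; we only need reflexivity.

\begin{theorem}
\label{thm:sl}
Let $V$ be a separable reflexive Banach space carrying a uniformly bounded continuous representation of $G$, for instance a unitary one. If $V^G=0$, then
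$$\hb^n(G, V)=0 \kern1cm\text{for \ $0\leq n \leq d-1$.}$$
\end{theorem}

Lattices, uniform or not, behave in the same way.

\begin{theorem}
\label{thm:sl:lat}
Let $W$ be a separable reflexive Banach space carrying a uniformly bounded representation of a lattice $\Gamma<G$. If $W^\Gamma=0$, then
$$\hb^n(\Gamma, W)=0 \kern1cm\text{for \ $0\leq n \leq d-1$.}$$
\end{theorem}

For trivial coefficients, vanishing is replaced by invariance.

\begin{theorem}
\label{thm:lattice}
For every lattice $\Gamma<G$ and every $0\leq n \leq d-1$, the restriction map $\hb^n(G, \RR) \to \hb^n(\Gamma, \RR)$ is bijective.
\end{theorem}

All three statements will be read off from Theorem~\ref{thm:main} below, whose proof runs as follows. To a simplex of at most $d$ matrices we assign a barycentre, namely a matrix that begins with their first columns. Each simplex of the resulting subdivision has the property that the flags defined by its vertices are all fixed by one element that generates an unbounded subgroup. Averaging over the triangular group makes a cocycle depend, in the limit, on these flags alone. Its value on such a simplex is then a fixed vector, which is zero by Mautner's lemma. Since a cocycle is cohomologous to its subdivision, its class is trivial.

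\medskip

We know of two earlier proofs, both due to Monod. The one in~\cite{MonodMRL} compares the two spectral sequences of a double complex built on projective space. It evaluates them using the exactness of $\lft$ functors, induction from a maximal parabolic subgroup and the removal of amenable normal subgroups. It also uses Moore's theorem, its extension to superreflexive spaces and, for lattices, a theorem of Figiel--Pisier. The proof in~\cite{MonodVT} rests on a topological and measurable version of the Solomon--Tits theorem for buildings. None of these tools is needed here. For Theorem~\ref{thm:sl}, the only input from the theory of bounded cohomology is that classes have continuous representatives; for lattices we add the usual induction isomorphism.

What is new is thus the proof and not the statements. Indeed, \cite{MonodVT} covers reflexive coefficients, other simple groups and all degrees below twice the rank. We do not recover that larger range, and we bypass the axiomatic criterion of~\cite[\S2]{MonodMRL} rather than reprove it.

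\begin{scholium}
Several ingredients are borrowed. It is Monod's idea to exploit the large stabilisers of a few points in projective space, to combine amenability with the Mautner phenomenon, and to handle induced modules through an integral norm~\cite{MonodMRL},\cite{MonodVT}. Sending the faces of a simplex of vectors to their spans is the construction of the modular symbols of Ash--Rudolph~\cite{Ash-Rudolph}. Subdivision together with amenable averaging is familiar from Gromov's vanishing theorem for amenable covers~\cite{Gromov}. Bounded chain maps onto special configurations are used for trivial coefficients in~\cite{Bucher-Monod},\cite{MonodFlat}. The operators $S$ and $T$ below are the textbook ones~\cite[proof of~2.21]{Hatcher}.
\end{scholium}

\section{General setting}

A \emph{coefficient module} is the dual $V=E^*$ of a separable Banach space $E$ with a continuous isometric representation, endowed with the contragredient action. The space $\lft(G^{n+1},V)$ of classes of bounded weak-$*$ measurable maps is the dual of the separable space $L^1(G^{n+1},E)$. The action of each element of $G$ on it is weak-$*$ continuous, and so is the homogeneous differential
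$$\delta f(g_0,\dots,g_{n+1})=\sum_j (-1)^j f(g_0,\dots,\widehat{g_j},\dots,g_{n+1}).$$
We use two foundational facts.

\begin{itemize}
\item[(a)] The complex of equivariant maps $\lft(G^{\bullet+1},V)^G$ computes $\hb^\bullet(G,V)$, and every class contains a norm-continuous cocycle~\cite[\S7.5]{Monod}.

\smallskip
\item[(b)] Let $\Gamma<G$ be a lattice and $W$ a coefficient $\Gamma$-module. The space $\lft(G,W)^\Gamma$ of left $\Gamma$-equivariant maps is a coefficient $G$-module under right translations, and $\hb^\bullet(\Gamma,W)\cong\hb^\bullet\big(G,\lft(G,W)^\Gamma\big)$. For $W=\RR$, this identifies restriction with the map induced by the inclusion $\RR\to\lft(\Gamma\bsl G)$ of the constants~\cite[\S10.1]{Monod}.
\end{itemize}

Fix $t\in k$ with $|t|>1$. Call $h\in G$ a \emph{dilation} if its matrix in some basis of $k^d$ is $\mathrm{diag}(t^{d-1},t^{-1},\dots,t^{-1})$. Our only hypothesis on $V$ is:

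\medskip
\begin{itemize}
\item[\hm] No dilation fixes a non-zero vector of $V$.
\end{itemize}

\begin{theorem}
\label{thm:main}
If a coefficient $G$-module $V$ satisfies \hm, then $\hb^n(G,V)=0$ for $0\leq n\leq d-1$.
\end{theorem}

To check \hm, the simplest form of Mautner's lemma~\cite{Mautner} suffices.

\begin{lemma}
\label{lem:mautner}
Let $G$ act on a normed space by linear isometries, with continuous orbit maps. Then a vector $v$ fixed by a dilation $h$ is fixed by $G$.
\end{lemma}

\begin{proof}
Work in a basis as in the definition of a dilation. Let $u$ be an elementary matrix whose off-diagonal entry lies in the first row or in the first column. Then $h^{-m}uh^m\to 1$ as $m\to+\infty$, respectively as $m\to-\infty$. As $\|uv-v\|=\|h^{-m}uh^mv-v\|$ for all $m$, we get $uv=v$. The remaining elementary matrices are commutators of these, and elementary matrices generate $G$.
\end{proof}

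\begin{proof}[Proof of Theorem~\ref{thm:sl}]
Passing to the equivalent norm $\sup_g\|gv\|$, we make the representation isometric. By reflexivity, $V^*$ is separable and the contragredient representation on it is weakly continuous, hence continuous. Thus $V=(V^*)^*$ is a coefficient module. It satisfies \hm\ by Lemma~\ref{lem:mautner}, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sl:lat}]
As above, we may regard $W$ as a coefficient $\Gamma$-module. On $V=\lft(G,W)^\Gamma$, consider the auxiliary $G$-invariant norm
$$\|f\|_1=\int_{\Gamma\bsl G}\|f(x)\|\,dx.$$
Orbit maps are continuous for this norm. Indeed, $f$ is Bochner measurable since $W$ is separable, so that $\int_K\|f(xg)-f(x)\|\,dx\to0$ as $g\to1$ for every compact $K\subseteq G$; moreover $f$ is bounded and $\Gamma\bsl G$ has finite measure. By Lemma~\ref{lem:mautner}, any $f$ fixed by a dilation is fixed by $G$. It is then constant, with value in $W^\Gamma=0$. Thus \hm\ holds, and we conclude by Theorem~\ref{thm:main} and~(b).
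\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
We have $\lft(\Gamma\bsl G)=\RR\oplus V$ as coefficient $G$-modules, where $V$ consists of the functions of mean zero. Lemma~\ref{lem:mautner}, applied with the norm $\|\cdot\|_1$, shows that $V$ satisfies \hm. Hence the summand $V$ contributes nothing to bounded cohomology in degrees $\leq d-1$, and~(b) gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Since $\hb^0(G,V)=V^G=0$, we fix $1\leq n\leq d-1$ and a continuous bounded equivariant cocycle $c\colon G^{n+1}\to V$. By~(a), it suffices to find $b\in\lft(G^n,V)^G$ with $\delta b=c$. Let $P<G$ be the group of upper triangular matrices.

\medskip

We first define barycentres. Number the columns of a matrix from $0$ to $d-1$, and let $v(g)$ be column $0$ of $g$. Given a simplex $\tau=(g_0,\dots,g_q)\in G^{q+1}$ with $q\leq d-1$, put
$$A(\tau)=\big(\,v(g_0)\ \big|\ \cdots\ \big|\ v(g_q)\ \big|\ \text{columns $q+1,\dots,d-1$ of $g_0$}\,\big).$$
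This matrix is invertible for almost every $\tau$: it arises from $g_0$ by exchanging one column at a time, and each new column need only avoid a hyperplane. Call a simplex \emph{generic} if $A(\tau)$ is invertible for each of its faces $\tau$, that is, for each non-empty subtuple, itself included. Generic simplices form an open conull $G$-invariant subset of $G^{q+1}$, and their faces are generic. For generic $\tau$, divide the last column of $A(\tau)$ by $\det A(\tau)$ to obtain $\gamma(\tau)\in G$. The map $\gamma$ is continuous and $\gamma(g\tau)=g\gamma(\tau)$.

\begin{lemma}
\label{lem:key}
Let $\sigma=(g_0,\dots,g_n)$ be generic and let $0\leq i\leq n$. There is a dilation $h$ such that $h\gamma(\tau)\in\gamma(\tau)P$ for all faces $\tau$ of $\sigma$ containing the $i$-th vertex.
\end{lemma}

\begin{proof}
Complete the independent vectors $v_j=v(g_j)$ to a basis of $k^d$. Let $h$ multiply $v_i$ by $t^{d-1}$ and the other basis vectors by $t^{-1}$. Then $h$ preserves every subspace spanned by some of the $v_j$. It also preserves every subspace containing $v_i$, because $h-t^{-1}$ has range $kv_i$. If $\tau$ has $s$ vertices, the span of the first $\ell$ columns of $\gamma(\tau)$ is of the first kind for $\ell\leq s$ and of the second kind for $\ell\geq s$. Hence $\gamma(\tau)^{-1}h\gamma(\tau)$ is upper triangular.
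\end{proof}

Next we subdivide. Let $X$ be the $G$-set of Borel probability measures on $G$; it contains $G$ as the set of point masses. Extend $c$ to $X^{n+1}$ by
$$c(x_0,\dots,x_n)=\int_{G^{n+1}} c\ d(x_0\otimes\dots\otimes x_n).$$
The extension is again an equivariant cocycle bounded by $\|c\|$, and it is $\|c\|$-Lipschitz in each variable for the total variation norm. We extend it further by linearity to \emph{chains}, which are formal integral combinations of tuples in $X$. The cocycle identity then says that $c$ vanishes on boundaries. We include the empty tuple $\vn$ in degree $-1$, so that the cone $x*(x_0,\dots,x_q)=(x,x_0,\dots,x_q)$ satisfies $\partial(x*z)=z-x*\partial z$ for all chains $z$.

Choose a probability measure $\mu$ on $P$. For generic $\tau$, let $\beta(\tau)=\gamma(\tau)\mu\in X$. Starting from $S\vn=\vn$ and $T\vn=0$, define equivariant linear maps on chains of generic simplices recursively by
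$$S\tau=\beta(\tau)*S\partial\tau,\kern1cm T\tau=\beta(\tau)*(\tau-T\partial\tau).$$
Then $\partial T+T\partial=\mathrm{Id}-S$. This is clear on $\vn$. If it holds on the chain $\partial\tau$, it reads $\partial\tau-\partial T\partial\tau=S\partial\tau$, whence
$$\partial T\tau=\tau-T\partial\tau-\beta(\tau)*(\partial\tau-\partial T\partial\tau)=\tau-T\partial\tau-S\tau.$$
Applying $c$, we obtain on generic $n$-simplices
\begin{equation}
\label{eq:homotopy}
c-c\circ S=\delta(c\circ T).
\end{equation}
The functions $c\circ S$ and $c\circ T$ are equivariant, and they are continuous on the generic $n$-simplices and $(n-1)$-simplices respectively, by dominated convergence. They thus define elements of $\lft(G^{n+1},V)^G$ and $\lft(G^{n},V)^G$. Their norms are \emph{bounded independently of $\mu$}, since the number of terms produced by the recursion depends only on the degree.

\medskip

Finally we let $\mu$ become invariant. The solvable group $P$ is amenable and $\sigma$-compact. By Reiter's condition~\cite[G.3.1]{BHV}, it carries probability measures $\mu_m$ such that $\|p\mu_m-\mu_m\|\to0$ for each $p\in P$. Write $S_m,T_m$ for the operators associated with $\mu_m$.

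\begin{lemma}
\label{lem:limit}
If \hm\ holds, then $c(S_m\sigma)\to0$ weak-$*$ in $V$ for every generic $n$-simplex $\sigma$.
\end{lemma}

\begin{proof}
By the recursion, $c(S_m\sigma)$ is a signed sum of $(n+1)!$ vectors
$$w_m=c\big(\gamma(\tau_n)\mu_m,\dots,\gamma(\tau_0)\mu_m\big),$$
one for each chain of faces $\sigma=\tau_n\supsetneq\dots\supsetneq\tau_0$. Fix such a chain. All the $\tau_j$ contain the vertex $\tau_0$, so Lemma~\ref{lem:key} provides a dilation $h$ and elements $p_j\in P$ with $h\gamma(\tau_j)=\gamma(\tau_j)p_j$. By equivariance,
$$\|hw_m-w_m\|\ \leq\ \|c\|\sum_{j=0}^n\|p_j\mu_m-\mu_m\|\ \lra\ 0.$$
Every weak-$*$ cluster point of the bounded sequence $(w_m)$ is therefore fixed by $h$, and is zero by \hm. Hence $w_m\to0$ weak-$*$.
\end{proof}

By Lemma~\ref{lem:limit} and dominated convergence, $c\circ S_m\to0$ weak-$*$ in $\lft(G^{n+1},V)$. A subsequence of the bounded sequence $c\circ T_m$ converges weak-$*$ to some $b\in\lft(G^n,V)^G$. Passing to the limit in~\eqref{eq:homotopy} gives $c=\delta b$, and Theorem~\ref{thm:main} is proved.\qed

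\begin{remark}
The number $N_q$ of terms of $T\tau$ in degree $q$ satisfies $N_{-1}=0$ and $N_q=1+(q+1)N_{q-1}$, so that $N_{n-1}=n!\sum_{j=1}^n 1/j!$. The primitive therefore satisfies $\|b\|\leq 2\,n!\,\|c\|$, whatever $k$, $V$ and $d>n$ may be.
\end{remark}

\end{document}
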